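\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\ov}{\overline}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the generalized induction of Kazhdan-Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Coxeter group with a positive weight function. Guilhot's Generalized Induction Theorem produces unions of left cells of $W$ from subsets which need not be parabolic subgroups. We prove it by projecting onto a complement which is stable under the bar involution. No relative Kazhdan-Lusztig polynomials and no auxiliary canonical basis are needed. The same idea gives a short proof that the cells of a bounded parabolic subgroup are cells of $W$ when the remaining parameters are large.
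\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the induction of Kazhdan-Lusztig cells in a Coxeter group $W$ with a weight function, in the framework of Lusztig \cite{Lus}; see also \cite{BonBook}.

For finite Weyl groups with equal parameters, Barbasch and Vogan \cite{BV} showed that a left cell of a parabolic subgroup induces to a union of left cells. Geck \cite{Geck} gave an algebraic proof, valid for all Coxeter groups and for unequal parameters. Guilhot \cite[Theorem 3.2]{Gui} then replaced the parabolic subgroup by any subset of $W$ satisfying five conditions. His Generalized Induction Theorem is one of the main tools in the study of the affine Weyl groups of rank $2$ (see \cite{Gui,Gui2,GM,GP}).

The proofs known to us follow Geck's plan. One takes a left ideal of the Hecke algebra with a basis of products $T_xC_u$ and shows that the bar involution is unitriangular on this basis. One then repeats the Kazhdan-Lusztig construction inside the ideal, identifies the new elements with the $C_{xu}$, and inverts the change of basis. Bonnaf\'e \cite[\S 1]{BonVog} and Hahn \cite[\S 2]{Hahn} have put this construction in an abstract form. Both deduce from it that canonical bases are compatible with suitable bar-stable submodules, and Hahn goes on to derive Geck's theorem from the induction of $W$-graphs. These compatibility statements are the closest relatives of Lemma \ref{key} below, which could be deduced from Hahn's. Their proofs rest on the existence of a canonical basis of the submodule.

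Our observation is that nothing has to be constructed in the submodule. The Kazhdan-Lusztig elements which are \emph{not} expected to lie in the ideal span a bar-stable complement to it. The projection onto this complement sends each of the other Kazhdan-Lusztig elements to a bar-invariant element of negative degree, that is, to zero. This proves the Generalized Induction Theorem under its original hypotheses; see Section \ref{sec:ind}. The only input from Kazhdan-Lusztig theory is the existence of the basis $\{C_w\}$. Geck's theorem and the triangular expansion of $C_{xu}$ come out as corollaries.

With an algebra homomorphism in the role of the projection, we also obtain a direct proof of the following result, which is \cite[Theorem 1.1]{Gui}, and of its refinement \cite[Theorem 4.1]{Gui}; see Section \ref{sec:par}.

\begin{Th}[Guilhot]\label{cells}
Let $(W,S)$ be a Coxeter system with a positive weight function $L$, and let $W'$ be the subgroup generated by $S'\subseteq S$. Suppose that $N\in\nN$ is a bound for $W'$ and that $L(t)>N$ for every $t\in S-S'$. Then every left, right or two-sided cell of the Coxeter group $W'$ is a cell of the same kind in $W$.
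\end{Th}

We do not revisit the application to $\tilde G_2$ in \cite[\S 6]{Gui}, where the work lies in explicit computations.

\section{Hecke algebra and Kazhdan-Lusztig cells}

We fix a Coxeter system $(W,S)$, with identity $e$, length function $\ell$ and Bruhat order $\leq$. We also fix a positive weight function $L$. This amounts to choosing integers $L(s)>0$ for $s\in S$, with $L(s)=L(t)$ whenever $st$ has odd order. Our reference for this section is \cite{Lus}.

Put $\cA=\nZ[v,v^{-1}]$, $\cA_{\leq0}=\nZ[v^{-1}]$ and $\cA_{<0}=v^{-1}\cA_{\leq0}$. The Hecke algebra $\cH$ is the $\cA$-algebra with generators $T_s$ ($s\in S$), subject to the braid relations and to
$$(T_s-v^{L(s)})(T_s+v^{-L(s)})=0.$$
It has the standard basis $\{T_w\mid w\in W\}$. A product $T_xT_y$ involves only those $T_z$ with $\ell(z)\leq\ell(x)+\ell(y)$, and it equals $T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$. We write
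$$\cH_{\leq0}=\bigoplus_{w\in W}\cA_{\leq0}T_w,\qquad \cH_{<0}=v^{-1}\cH_{\leq0}.$$
An integer $N\in\nN$ is a \emph{bound} for $W$ if $T_xT_y\in v^N\cH_{\leq0}$ for all $x,y\in W$.

The bar involution is the ring automorphism of $\cH$ with $\ov v=v^{-1}$ and $\ov{T_s}=T_s^{-1}$. By \cite[Theorem 5.2, \S 5.3]{Lus}, for each $w\in W$ there is a unique bar-invariant element of the form
$$C_w=T_w+\sum_{y<w}P_{y,w}T_y,\qquad P_{y,w}\in\cA_{<0}.$$

We shall use two familiar facts. Say that $B_w\in\cH$ has \emph{leading term} $T_w$ if
$$B_w\in T_w+\sum_{\ell(z)<\ell(w)}\cA_{<0}T_z.$$
If such an element is chosen for every $w\in W$, then the family $\{B_w\}$ is unitriangular over $\cA_{\leq0}$ with respect to $\{T_w\}$, so it is an $\cA_{\leq0}$-basis of $\cH_{\leq0}$. Hence
\begin{equation}\label{F1}
\cH=\bigoplus_{w\in W}\cA B_w\quad\text{and}\quad\cH_{<0}=\bigoplus_{w\in W}\cA_{<0}B_w.
\end{equation}
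This applies to $B_w=C_w$. As $0$ is the only bar-invariant element of $\cA_{<0}$, we deduce that
\begin{equation}\label{F2}
h\in\cH_{<0}\ \text{ and }\ \ov h=h\quad\Longrightarrow\quad h=0.
\end{equation}

Write $y\leftarrow_Lw$ (resp.\ $y\leftarrow_Rw$) if $C_y$ occurs in $T_sC_w$ (resp.\ $C_wT_s$) for some $s\in S$. The pre-orders $\leq_L$, $\leq_R$ and $\leq_{LR}$ are generated by the first relation, by the second, and by both. Their equivalence classes are the left, right and two-sided cells. A subset $\fB\subseteq W$ is a \emph{left ideal of $W$} if $\langle C_w\mid w\in\fB\rangle_\cA$ is a left ideal of $\cH$. Equivalently, $\fB$ is downward closed for $\leq_L$; in particular it is then a union of left cells. Two-sided ideals of $W$ are defined in the same way.

For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$ and let $X_J=\{x\in W\mid xs>x\text{ for all }s\in J\}$. Each element of $W$ factors uniquely as $xu$ with $x\in X_J$ and $u\in W_J$, and then $\ell(xu)=\ell(x)+\ell(u)$. The Hecke algebra of $W_J$ is the subalgebra $\cH_J=\langle T_u\mid u\in W_J\rangle_\cA$, and its Kazhdan-Lusztig basis is $\{C_u\mid u\in W_J\}$.

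\section{Generalized induction of left cells}\label{sec:ind}

\subsection{Main result}
Let $U\subseteq W$, and let a subset $X_u\subseteq W$ be given for each $u\in U$. Guilhot's conditions are the following.
\begin{enumerate}
\item[{\bf I1}.] Each $X_u$ contains $e$.
\item[{\bf I2}.] $\ell(xu)=\ell(x)+\ell(u)$ whenever $u\in U$ and $x\in X_u$.
\item[{\bf I3}.] The sets $X_uu$ ($u\in U$) are pairwise disjoint.
\item[{\bf I4}.] $\cM=\langle T_xC_u\mid u\in U,\ x\in X_u\rangle_\cA$ is a left ideal of $\cH$.
\item[{\bf I5}.] $P_{y,u}T_xT_y\in\cH_{<0}$ whenever $u\in U$, $x\in X_u$ and $y<u$.
\end{enumerate}
By {\bf I2} we have
\begin{equation}\label{expand}
T_xC_u=T_{xu}+\sum_{y<u}P_{y,u}T_xT_y\qquad(u\in U,\ x\in X_u),
\end{equation}
and the sum involves only those $T_z$ with $\ell(z)<\ell(xu)$. By {\bf I3} the products $xu$ are distinct, so the elements $T_xC_u$ form a basis of $\cM$. By {\bf I1} and {\bf I4}, $\cM$ contains $T_zC_u$ for all $z\in W$ and $u\in U$. Let $\preceq$ be the pre-order on $U$ generated by the following rule: $u'\preceq u$ if some basis element $T_{x'}C_{u'}$ occurs in some $T_zC_u$.

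\begin{Th}[Generalized Induction Theorem]\label{main}
Assume {\bf I1}--{\bf I5}, and let $\cU\subseteq U$ be downward closed for $\preceq$. Then
$$\fB=\{xu\mid u\in\cU,\ x\in X_u\}$$
is a left ideal of $W$. More precisely, $\langle C_w\mid w\in\fB\rangle_\cA=\sum_{u\in\cU}\cH C_u$.
\end{Th}

We prove this in Section \ref{sec:proof}, after recording two consequences.

\begin{Cor}[{\cite[Corollary 3.3]{Gui}}]
Assume {\bf I1}--{\bf I5}. For every equivalence class $\cC$ of $\preceq$, the set $\bigcup_{u\in\cC}X_uu$ is a union of left cells.
\end{Cor}

\begin{proof}
Let $\cU$ be the downward closure of $\cC$. Then $\cU-\cC$ is downward closed as well. By Theorem \ref{main} and {\bf I3}, our set is the difference of two left ideals of $W$.
\end{proof}

\begin{Cor}[Geck \cite{Geck}]\label{geck}
Let $J\subseteq S$. If $\fb$ is a left ideal of $W_J$, then $X_J\fb$ is a left ideal of $W$. If $\cC$ is a left cell of $W_J$, then $X_J\cC$ is a union of left cells of $W$.
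\end{Cor}

\begin{proof}
Take $\cU=U=\fb$ and $X_u=X_J$. Conditions {\bf I1}--{\bf I3} are clear. Condition {\bf I5} holds because $T_xT_y=T_{xy}$ for $x\in X_J$ and $y\in W_J$. Finally, $\cI=\langle C_u\mid u\in\fb\rangle_\cA$ is a left ideal of $\cH_J$ and $\cH=\bigoplus_{x\in X_J}T_x\cH_J$, so $\cM=\cH\cI$, which gives {\bf I4}. The second assertion follows from the first, since a left cell is a difference of two left ideals.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{Lem}\label{key}
Let $\fB\subseteq W$, and for each $w\in\fB$ let $B_w\in\cH$ have leading term $T_w$. If $\cN=\langle B_w\mid w\in\fB\rangle_\cA$ is stable under the bar involution, then $\cN=\langle C_w\mid w\in\fB\rangle_\cA$.
\end{Lem}

\begin{proof}
Put $B_w=C_w$ for $w\notin\fB$, and let $\cE=\langle C_w\mid w\notin\fB\rangle_\cA$. By \eqref{F1} we have $\cH=\cN\oplus\cE$, and the projection $\pi$ onto $\cE$ along $\cN$ maps $\cH_{<0}$ into itself. Both summands are bar-stable, so $\pi$ commutes with the bar involution. For $w\in\fB$, the element
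$$\pi(C_w)=\pi(C_w-B_w)$$
is therefore bar-invariant and lies in $\cH_{<0}$. It vanishes by \eqref{F2}. Thus $\pi$ kills $C_w$ for $w\in\fB$ and fixes $C_w$ for $w\notin\fB$, so its kernel $\cN$ is $\langle C_w\mid w\in\fB\rangle_\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $u\in\cU$ and $x\in X_u$ put $B_{xu}=T_xC_u$. By \eqref{expand} and {\bf I5}, this element has leading term $T_{xu}$. Since $\cU$ is downward closed, the span $\cN$ of the $B_{xu}$ contains $T_zC_u$ for all $z\in W$ and $u\in\cU$. Hence $\cN=\sum_{u\in\cU}\cH C_u$. This left ideal is generated by bar-invariant elements, so it is bar-stable, and Lemma \ref{key} applies.
\end{proof}

\begin{Rem}
The expansion \cite[Proposition 3.8]{Gui}, on which the original proof is built, now follows. Given $u\in U$ and $x\in X_u$, take $\cU=\{u'\in U\mid u'\preceq u\}$. Then $C_{xu}-T_xC_u$ lies in $\cN\cap\cH_{<0}$, so \eqref{F1} gives
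$$C_{xu}=T_xC_u+\sum_{u'\preceq u,\ x'\in X_{u'}}p^*_{x'u',xu}\,T_{x'}C_{u'}\qquad\text{with }p^*_{x'u',xu}\in\cA_{<0}.$$
Moreover, only terms with $x'u'<xu$ occur. Indeed, by the subword property, the sum in \eqref{expand} involves only those $T_z$ with $z<xu$, and likewise for each $T_{x'}C_{u'}$. So if $x'u'$ is Bruhat-maximal among the indices with nonzero coefficient, then $T_{x'u'}$ occurs in $C_{xu}-T_xC_u$, which forces $x'u'<xu$.
\end{Rem}

\begin{Rem}
In applications {\bf I5} sometimes fails and correction terms are needed; see \cite[Claim 6.8]{Gui} and \cite{Gui2}. These cause no extra work. Assume {\bf I1}--{\bf I4}, and suppose that for all $u\in U$ and $x\in X_u$ we have
$$T_xC_u\equiv T_{xu}+D_{xu}\mod\cH_{<0},$$
where $D_{xu}$ is an $\cA$-linear combination of basis elements $T_{x'}C_{u'}$ with $u'\preceq u$ and $\ell(x'u')<\ell(xu)$. Then $B_{xu}=T_xC_u-D_{xu}$ has leading term $T_{xu}$. By unitriangularity these elements, for $u\in\cU$, span the same module $\cN$ as before. So the conclusion of Theorem \ref{main} still holds.
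\end{Rem}

\section{Cells in certain parabolic subgroups}\label{sec:par}

Let $S'\subseteq S$, put $W'=W_{S'}$ and $\cH'=\cH_{S'}$, and suppose that $N\in\nN$ is a bound for $W'$. We shall prove Theorem \ref{cells} together with the following statement, in which only one parameter is assumed to be large.

\begin{Th}[{\cite[Theorem 4.1]{Gui}}]\label{onet}
If $t\in S-S'$ and $L(t)>N$, then
$$\{yw'\mid y\in X_{S'},\ yt<y,\ w'\in W'\}$$
is a left ideal of $W$.
\end{Th}

In \cite{Gui}, both results are obtained by checking {\bf I4} through computations in dihedral subgroups. We use instead a homomorphism which kills the unwanted Kazhdan-Lusztig elements. Bar-compatible homomorphisms are used to compare Kazhdan-Lusztig bases in \cite[\S 2]{BonSemi}, and representations with bounded degrees which kill some of the $C_w$ are central to \cite{GP}.

\begin{Prop}\label{phi}
Assume that $L(t)>N$ for all $t\in S-S'$. There is an $\cA$-algebra homomorphism $\varphi:\cH\to\cH'$ such that
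$$\varphi(T_s)=T_s\quad(s\in S'),\qquad\varphi(T_t)=-v^{-L(t)}\quad(t\in S-S').$$
It satisfies $\varphi(C_w)=C_w$ for $w\in W'$ and $\varphi(C_w)=0$ for $w\notin W'$.
\end{Prop}

\begin{proof}
The proposed images satisfy the quadratic relations, and the braid relations for two elements of $S'$. For $s\in S'$, the coefficient of $T_s$ in $T_s^2$ has degree $L(s)$, so $L(s)\leq N$. Now consider a braid relation involving some $t\in S-S'$, whose image is a scalar. If the relation has even length, it holds because the two images commute. If it has odd length, the other generator has weight $L(t)>N$, so it lies in $S-S'$ and has the same image. Thus $\varphi$ exists, and it is the identity on $\cH'$. It commutes with the bar involution, as one checks on the generators.

Let $w\notin W'$. Cut a reduced expression of $w$ as $w_0t_1w_1\cdots t_kw_k$, with $k\geq1$, $t_i\in S-S'$ and $w_i\in W'$. Applying the bound $k$ times gives $T_{w_0}\cdots T_{w_k}\in v^{kN}\cH_{\leq0}$, whence
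$$\varphi(T_w)=(-1)^kv^{-L(t_1)-\cdots-L(t_k)}\,T_{w_0}\cdots T_{w_k}\in\cH_{<0}.$$
Since $\varphi$ fixes the other standard basis elements, it maps $\cH_{<0}$ into itself. Hence $\varphi(C_w)=\varphi(T_w)+\varphi(C_w-T_w)$ is a bar-invariant element of $\cH_{<0}$, and it vanishes by \eqref{F2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cells}]
By Proposition \ref{phi}, $\ker\varphi=\langle C_w\mid w\notin W'\rangle_\cA$, so $W-W'$ is a two-sided ideal of $W$. Therefore a cell of $W$ which meets $W'$ is contained in $W'$. Also, any chain of relations $\leftarrow_L$, $\leftarrow_R$ joining two elements of $W'$ stays in $W'$.

Let $y\neq w$ be in $W'$ and let $s\in S$. The coefficient of $C_y$ in $T_sC_w$ equals its coefficient in $\varphi(T_sC_w)=\varphi(T_s)C_w$, which is zero if $s\notin S'$. Hence $y\leftarrow_Lw$ holds in $W$ if and only if it holds in $W'$, and likewise for $\leftarrow_R$. So the three pre-orders of $W$ restrict to those of $W'$, and the theorem follows.
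\end{proof}

\begin{proof}[Proof of Theorem \ref{onet}]
Let $J=S'\cup\{t\}$. Proposition \ref{phi}, applied to $W_J$, shows that $W_J-W'$ is a left ideal of $W_J$. By Corollary \ref{geck}, $X_J(W_J-W')$ is a left ideal of $W$. It remains to identify this set.

Write $w\in W$ as $xzw'$ with $x\in X_J$, $z\in W_J\cap X_{S'}$ and $w'\in W'$. Then $w\in X_J(W_J-W')$ if and only if $z\neq e$. This is equivalent to $zt<z$, because $t$ is the only possible right descent of $z$. The element $y=xz$ has the same right descents in $J$ as $z$. So $w=yw'$ is the factorization of $w$ in $X_{S'}W'$, and $zt<z$ if and only if $yt<y$, as required.
\end{proof}

\end{document}
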